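# Permanent survival of vortex solitons in fast collisions of self-gravitating Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of ultra-light dark matter indicate that vortex solitons of the Gross-Pitaevskii-Poisson equations recover their shape after a collision. We prove that coaxial vortex solitons survive a sufficiently fast head-on collision for all later times. For co-rotating solitons this holds for every topological charge and all masses. For counter-rotating solitons of opposite charges it holds above a mass threshold. For arbitrary charges, orientations and impact parameter, we determine the wave function with a controlled error and prove survival over a time logarithmic in the velocity. We also derive the leading term of the gravitational wave luminosity. Interference doubles the contribution of the contact interaction to the quadrupole amplitude, and the signal of a head-on collision vanishes at complete overlap.

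## I. Introduction

If dark matter consists of ultra-light bosons, galactic cores are Bose-Einstein condensates (BECs) bound by their own gravity [2,3]. Such a core is described by the Gross-Pitaevskii-Poisson (GPP) equations. It can rotate only by carrying quantized vortices, so the fate of these vortices in galactic encounters determines whether rotating cores can persist.

Isolated vortex solitons have been studied mostly numerically. The state of charge $s=1$ is robust when the repulsion between bosons is strong, whereas higher charges decay under non-axisymmetric perturbations [4,5]. Without repulsion the state $s=1$ splits through a bar mode [5,6].

Fast fundamental solitons pass through each other [7]. Nikolaieva *et al.* [1] found the same behavior for vortex solitons with $|s|=1$ in several geometries, and observed a two-peak gravitational wave (GW) signal. Related simulations are reported in Refs. [8,9]. A simulation covers a finite time and selected parameters. It cannot exclude that the oscillations and debris created by the collision destroy the solitons later.

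The analytical results that we know of do not settle this question. Abou Salem, Fröhlich and Sigal [10] proved that fast stable solitons of nonlinear Schrödinger equations keep their shape up to times of order $\ln v$, where $v$ is the velocity. Martel, Merle and Tsai [11] proved stability for all positive times for already separated solitons, for a class of local nonlinearities. For Newtonian gravity, special two-soliton solutions have been constructed [12], and stability on elliptic orbits is known for finite times [13]. Both of these results concern ground states that never overlap.

In this paper we follow vortex solitons through the collision and then for infinite time. Our main result, Theorem 3, covers the co-rotating and counter-rotating coaxial collisions of Ref. [1] in the high-velocity regime. It extends them to higher charges, unequal masses and perturbed initial profiles. The proof combines the localized momentum of Ref. [11] with convex weights of the kind used by Graf in many-body scattering [14]. Self-gravitating debris obstructs the usual monotonicity argument. We overcome this by choosing the plane that separates the solitons through a maximization, which keeps it away from concentrations of mass.

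Section II fixes the model. Section III characterizes vortex solitons as energy minimizers. Collisions are treated in Sec. IV and their GW emission in Sec. V. Section VI summarizes the results and their limits.

## II. Model

We use the dimensionless units of Ref. [1] with repulsive interaction:

$$
i\partial_t\Psi=\left(-\tfrac12\nabla^2+\Phi+\rho\right)\Psi,\qquad \nabla^2\Phi=\rho=|\Psi|^2. \tag{1}
$$

Thus $\Phi=-G\rho$, where $G$ is convolution with $1/(4\pi|\mathbf r|)$. The current is $\mathbf J=\mathrm{Im}(\Psi^*\nabla\Psi)$. The mass $N=\int\rho$, the axial momentum $P=\int J_z$ and the energy $E=\Theta+U+W$ are conserved, where

$$
\Theta=\tfrac12\int|\nabla\Psi|^2,\qquad U=\tfrac12\int\rho^2,\qquad W=-\tfrac12\langle\rho,G\rho\rangle. \tag{2}
$$

We write $U+W=\mathcal E(\rho)$, with the quadratic form $\mathcal E(f)=\frac12\langle f,(1-G)f\rangle$. The Hardy-Littlewood-Sobolev and Hölder inequalities give

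$$
0\le\langle f,Gf\rangle\le C\|f\|_1^{4/3}\|f\|_2^{2/3}. \tag{3}
$$

Equation (1) is globally well posed in the energy space $H^1$ [15]. We also use the standard persistence of smoothness and decay: Schwartz data remain Schwartz, with bounded seminorms on bounded time intervals. Constants $C$ never depend on the velocity or on time.

## III. Stationary states

In cylindrical coordinates $(r_\perp,\theta,z)$, consider two subspaces of $H^1$:

- $\mathcal S_s$ consists of the functions $f(r_\perp,z)e^{is\theta}$.
- $\mathcal A_s$, for $s\ge1$, consists of the functions that change sign under $\theta\to\theta+\pi/s$.

The class $\mathcal A_s$ contains both $\mathcal S_s$ and $\mathcal S_{-s}$, and its densities need not be axisymmetric. Each class $\mathcal C$ is preserved by Eq. (1), by axial translations and by multiplication by functions of $z$. Let $E_{\mathcal C}(N)$ be the infimum of the energy in $\mathcal C$ at mass $N$.

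We need one known result on the Thomas-Fermi limit [16]. Among nonnegative densities of unit mass, $\mathcal E$ has the minimum $-1/(8\pi^2)$. It is attained only at translates of

$$
\rho_*=\frac{\sin r}{4\pi^2r}\quad(r<\pi),\qquad \rho_*=0\quad(r\ge\pi). \tag{4}
$$

Minimizing sequences converge to $\rho_*$ in $L^1\cap L^2$ after translations. This is the case of pressure $\rho^2/2$ in Theorems 1 and 2 of Ref. [16]. The profile follows from the Euler-Lagrange equation, and strong convergence follows from tightness and convergence of the energy.

The following lemma is a standard concentration-compactness argument [17].

**Lemma 1.** *The function $E_{\mathcal C}(N)$ is negative and locally Lipschitz for $N>0$. Let $\Psi_n\in\mathcal C$ have masses tending to $N$ and energies tending to $E_{\mathcal C}(N)$. Suppose that, for each $n$, a ball of fixed radius centered on the axis contains a mass bounded away from zero. Then a subsequence converges in $H^1$ after axial translations. For $\mathcal C=\mathcal S_s$ the assumption about the balls always holds.*

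*Proof.* We have
$$E_{\mathcal C}(N)=\inf_{\|f\|_2=1}\left[N\Theta(f)+N^2\mathcal E(|f|^2)\right]\ge-\frac{N^2}{8\pi^2}.$$
A mass-preserving dilation gives the energy $\lambda^2\Theta+\lambda^3U+\lambda W$, which is negative for small $\lambda$. The function $E_{\mathcal C}(N)/N$ is concave, hence locally Lipschitz. The function $E_{\mathcal C}(N)/N^2$ is negative and nonincreasing. Therefore $E_{\mathcal C}(N)<E_{\mathcal C}(N')+E_{\mathcal C}(N-N')$ for $0<N'<N$.

The sequence is bounded in $H^1$. After translation it has a weak limit $\Psi\in\mathcal C$ of mass $N'>0$. The Brezis-Lieb lemma [18] gives $E(\Psi_n)=E(\Psi)+E(\Psi_n-\Psi)+o(1)$, and the mass splits likewise. Strict subadditivity forces $N'=N$. Then $U$ and $W$ converge by interpolation, so $\Theta$ converges too, and the convergence is strong.

If the mass in all unit balls tended uniformly to zero, then $W\to0$ by Lions' vanishing lemma [17]. This contradicts $E_{\mathcal C}<0$. For an axisymmetric density, a unit ball containing a fixed mass lies within a bounded distance of the axis. ∎

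Let $\mathcal G_s(N)$ be the set of minimizers in $\mathcal S_s$ with half of their mass in $z>0$. By Lemma 1 it is nonempty and compact in $H^1$. We call its elements *vortex solitons of charge $s$*. They are the states sought by the imaginary-time method of Ref. [1]. We do not need their uniqueness.

A minimizer in either class solves the stationary equation with chemical potential $\mu=(\Theta+2U+2W)/N<0$. It is therefore smooth and decays exponentially together with its derivatives. In $\mathcal S_s$, replacing $f$ by $|f|$ and applying the strong maximum principle shows that $f>0$ off the axis, up to a constant phase.

A counter-rotating collision breaks axial symmetry but stays in $\mathcal A_s$. We therefore need the minimizers of this larger class.

**Theorem 1.** *For each $s\ge1$ there is $N_*(s)$ such that, for $N\ge N_*(s)$, the minimizers in $\mathcal A_s$ are exactly the axial translates of $\mathcal G_s(N)\cup\mathcal G_{-s}(N)$. Every minimizing sequence has a subsequence converging in $H^1$ after axial translations.*

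*Proof.* Here $o(1)$ refers to $N\to\infty$.

*Step 1: concentration.* Take trial functions $\sqrt N f$ with smooth $f\in\mathcal S_s$ and $|f|^2$ close to $\rho_*$. They give $E_{\mathcal S_s}(N)\le-N^2/(8\pi^2)+o(N^2)$.

Hence every $\Psi\in\mathcal A_s$ of mass $N$ with $E\le E_{\mathcal S_s}(N)+1$ has $\Theta=o(N^2)$. Moreover, $\rho/N$ is within $o(1)$ of a translate of $\rho_*$ in $L^1\cap L^2$. Since $\rho$ is invariant under a nontrivial rotation about the axis, the center can be taken on the axis. For large $N$, Lemma 1 therefore gives compactness and a minimizer $\Psi$.

Place the center of this minimizer at the origin. Then $\mu/N\to-1/(4\pi^2)$ and $\Phi/N\to-G\rho_*$ uniformly. As $G\rho_*=1/(4\pi r)$ for $r>\pi$, there is $\gamma>0$ such that $\Phi-\mu\ge\gamma N$ for $r\ge7/2$.

*Step 2: averaging.* Let $g^2$ be the average of $\rho$ over $\theta$, and let $\delta\rho=\rho-g^2$. Put $u=\Psi/g$ where $g>0$, so that $|u|^2$ has angular average one. Let $\nabla'$ be the gradient in $(r_\perp,z)$. Then

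$$
A:=\Theta(\Psi)-\Theta(ge^{is\theta})=\frac12\int g^2|\nabla'u|^2+\frac12\int\frac{|\partial_\theta\Psi|^2-s^2|\Psi|^2}{r_\perp^2}. \tag{5}
$$

Both terms are nonnegative, because the azimuthal numbers of $\Psi$ are odd multiples of $s$. The function $\delta\rho$ is orthogonal to all axisymmetric functions. Minimality of $\Psi$ thus gives

$$
0\ge E(\Psi)-E(ge^{is\theta})=A+\mathcal E(\delta\rho). \tag{6}
$$

*Step 3: the exterior.* The stationary equation implies $\nabla^2\rho=2|\nabla\Psi|^2+4(\rho+\Phi-\mu)\rho$. Averaging over $\theta$ gives $\nabla^2g\ge2\gamma Ng$ wherever $r>7/2$ and $g>0$.

Let $\zeta$ be a radial cutoff equal to $0$ for $r\le7/2$ and to $1$ for $r\ge4$. Put $h=\min(\,||u|^2-1|,\,k)$. We multiply the last inequality by $\zeta^2(g-\epsilon)_+h$, integrate by parts and let $\epsilon\to0$. The term $-\int\zeta^2h|\nabla g|^2$ absorbs the term containing $\nabla g\cdot\nabla\zeta$, leaving

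$$
2\gamma N\int\zeta^2g^2h\le\int|\nabla\zeta|^2g^2h+2\int|u|\,|\nabla g|\;g|\nabla'u|.
$$

By the Cauchy-Schwarz inequality, the last term is at most $2\|\nabla g\|_2\sqrt{2A}=o(N)\sqrt A$. As $k\to\infty$, $g^2h$ increases to $|\delta\rho|$. Hence

$$
\|\delta\rho\|_{L^1(r>4)}\le o(1)\left(\|\delta\rho\|_2+\sqrt A\right). \tag{7}
$$

*Step 4: the interior.* The azimuthal numbers of $\delta\rho$ are nonzero multiples of $2s$, so it contains only spherical harmonics with $l\ge2$.

On the ball $r<4$, the eigenfunctions of $G$ are $j_l(\kappa r)Y_{lm}$, with eigenvalues $\kappa^{-2}$. Matching to the exterior solution $r^{-l-1}$ requires $j_{l-1}(4\kappa)=0$. For $l\ge2$ this implies $4\kappa>4.49$, so $1/\kappa<0.891$.

We now split $\delta\rho$ at $r=4$ and use Eqs. (3) and (7) for the outer part. For large $N$,
$$\langle\delta\rho,G\delta\rho\rangle^{1/2}\le0.9\|\delta\rho\|_2+o(1)\sqrt A .$$
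The right side of Eq. (6) is then at least $A/2+\|\delta\rho\|_2^2/20$. Thus $A=0$ and $\delta\rho=0$.

It follows that $ge^{is\theta}$ is a minimizer in $\mathcal S_s$, so $g>0$ off the axis. By Eq. (5), $u=c_+e^{is\theta}+c_-e^{-is\theta}$ with constant $c_\pm$. Since $|u|=1$, one of these constants vanishes. ∎

For $s=1$, the class $\mathcal A_1$ contains the bar mode that destroys light vortex solitons [5]. A mass threshold is therefore expected in Theorem 1.

## IV. Binary collisions

Let $\mathbf e$ be the unit vector along $z$, and put $\sigma_1=1$, $\sigma_2=-1$. The undisturbed trajectories are $\mathbf X_j(t)=\mathbf b_j+\sigma_jvt\,\mathbf e$ with $\mathbf b_j\perp\mathbf e$. At a time $t_{\rm in}\le0$ we prepare

$$
\Psi(t_{\rm in},\mathbf r)=\sum_{j=1,2}e^{i\sigma_jvz}\,q_j\big(\mathbf r-\mathbf X_j(t_{\rm in})\big), \tag{8}
$$

where the profiles $q_j$ are Schwartz functions. We write $\tau=t-t_{\rm in}$.

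### A. Passage in an arbitrary geometry

Let $q_j(\tau,\mathbf y)$ be the solution of Eq. (1) for cloud $j$ alone, with density $\rho_j$ and potential $\Phi_j$. With $k\ne j$, define

$$
\begin{aligned}
\psi_j&=e^{i(\sigma_jvz-v^2\tau/2)}a_j,\qquad a_j=\big(q_je^{-i\varphi_j}\big)(\tau,\mathbf r-\mathbf X_j),\\
\varphi_j(\tau,\mathbf y)&=\int_0^\tau(2\rho_k+\Phi_k)(\tau',\mathbf y+\mathbf X_j-\mathbf X_k)\,d\tau',
\end{aligned} \tag{9}
$$

where the trajectories in the integral are taken at $t_{\rm in}+\tau'$. The phase $\varphi_j$ is the wave analogue of the impulse approximation [19]. As in multiphase geometric optics [20], we measure errors in a Fourier norm,

$$
\|f\|_v=\big\|(1+|\mathbf k|/v)\hat f\,\big\|_{L^1\cap L^2}. \tag{10}
$$

It controls $\|f\|_\infty+\|f\|_2+v^{-1}\|\nabla f\|_2$.

**Theorem 2.** *For large $v$ and $0\le\tau\le1$,*

$$
\|\Psi-\psi_1-\psi_2\|_v\le C\left(v^{-2}+\tau/v\right)e^{C\tau}. \tag{11}
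$$

*If the $q_j$ are stationary states, with any charges, masses and orientations, then Eq. (11) holds for $\tau\le c_0\ln v$ with some $c_0>0$. On this interval $\Psi$ differs from the sum of the two undisturbed moving solitons by at most $Cv^{-1/2}$, both in $L^2$ and uniformly.*

*Proof.* The Schwartz seminorms of $q_j(\tau)$ are bounded on the intervals in question. Every spatial derivative of $2\rho_k+\Phi_k$ is $O((1+|\mathbf y|)^{-2})$. Integration along the relative trajectory shows that every spatial derivative of $\varphi_j$ is $O(1/v)$. Similarly, $|\varphi_j|\le Cv^{-1}\ln(2+v\tau)$. In every Sobolev norm, therefore, $a_j=O(1)$ and $\partial_ta_j=O(v)$. We also have $\|e^{invz}a\|_v\le C_n\|a\|_{H^3}$.

The weight in Eq. (10) is submultiplicative, and $|\mathbf k|^{-2}$ is integrable near the origin. Young's inequality then gives
$$\|f_1f_2^*f_3\|_v+\|G(f_1f_2^*)\,f_3\|_v\le C\prod_n\|f_n\|_v .$$
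Hence the nonlinearity $\mathcal N(\Psi)=(\rho+\Phi)\Psi$ is Lipschitz on bounded sets, uniformly in $v$.

Expanding it, with each density and potential centered at its own $\mathbf X_j$, we find

$$
\mathcal N(\psi_1+\psi_2)=\sum_j(\rho_j+\Phi_j+2\rho_k+\Phi_k)\psi_j+H-2G\big(\mathrm{Re}\,\psi_1\psi_2^*\big)(\psi_1+\psi_2),
$$

where $H=\psi_1^2\psi_2^*+\psi_2^2\psi_1^*$. We treat the three terms in turn.

1. By Eq. (9), $(i\partial_t+\frac12\nabla^2)\psi_j$ reproduces the $j$th term of the sum. The remaining terms contain spatial derivatives of $\varphi_j$ and are $O(1/v)$.
2. The terms of $H$ have carriers $e^{i(\pm3vz-v^2\tau/2)}$. Thus $\omega=-H/(4v^2)$ satisfies $(i\partial_t+\frac12\nabla^2)\omega=H+O(1/v)$, and $\|\omega\|_v\le Cv^{-2}$.
3. The Fourier transform of $\psi_1\psi_2^*$ is bounded by $C(1+|\mathbf k-2v\mathbf e|)^{-6}$. The last term is therefore $O(v^{-2})$.

So $\psi_1+\psi_2+\omega$ solves Eq. (1) with a residual $O(1/v)$ and an initial error $O(v^{-2})$. Free evolution preserves the norm (10). Duhamel's formula and Grönwall's inequality give Eq. (11) as long as its right side is at most one. For small $c_0$, the last assertion follows from the bound on $\varphi_j$. ∎

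Since the estimate is uniform in space, the phase winding around each vortex line is intact once the solitons have separated.

### B. Survival for all times

We now take $\mathbf b_1=\mathbf b_2=0$ and $-v^{-1/8}\le t_{\rm in}\le0$. This allows any initial distance up to $2v^{7/8}$.

**Theorem 3.** *Let $Q_j\in\mathcal G_{s_j}(N_j)$, and assume one of the following.*

*(a) $s_1=s_2=s$ is any integer, $N_1,N_2>0$ are arbitrary, and $\mathcal C=\mathcal S_s$.*

*(b) $s_1=-s_2=\pm s$ with $s\ge1$, $N_1,N_2\ge N_*(s)$, and $\mathcal C=\mathcal A_s$.*

*For every $\varepsilon>0$ there is $\delta>0$ with the following property. Let $q_j\in\mathcal C$ be Schwartz functions of mass $N_j$ with $\|q_j-Q_j\|_{H^1}\le\delta$. If $v$ is sufficiently large, then for all $t\ge v^{-1/8}$ the solution with data (8) has the form*

$$
\Psi(t,\mathbf r)=\sum_{j=1,2}e^{i\sigma_jvz}\Big[Q_j^t\big(\mathbf r-z_j(t)\mathbf e\big)+w_j(t,\mathbf r)\Big]. \tag{12}
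$$

*Here $Q_j^t\in\mathcal G_{s_j}(N_j)$, $\|w_j\|_{H^1}\le\varepsilon$ and $\sigma_jz_j(t)\ge c_1vt$, where $c_1>0$ depends only on the masses.*

*Proof.* Put $t_0=v^{-1/8}$, $D=vt$ and $\ell=D^{4/7}$. For $t\ge t_0$ we have $D\ge v^{7/8}$. Define
$$E_0=E_{\mathcal C}(N_1)+E_{\mathcal C}(N_2),\qquad \eta=E(q_1)+E(q_2)-E_0 .$$
Then $\eta\to0$ as $\delta\to0$, and we assume $\eta\le1$.

The interference terms in the initial mass and momentum are rapidly oscillating integrals. Up to errors smaller than any power of $1/v$, the total mass is therefore $M=N_1+N_2$, and $p:=P-v(2N_1-M)$ equals $P(q_1)+P(q_2)$.

Boosting any $f\in\mathcal C$ to zero axial momentum shows that

$$
E(f)\ge E_{\mathcal C}(\|f\|_2^2)+\frac{P(f)^2}{2\|f\|_2^2}. \tag{13}
$$

In particular, $p^2/(2M)\le\eta+C/v$.

*Step 1: choice of the cut.* Let $\beta(\xi)$ be smooth, odd and nondecreasing, with $\beta=\pi/4$ for $\xi\ge1$. Put $\chi_j=\sin(\pi/4+\sigma_j\beta)$. Define an even convex function $R$ by $R'=\sin2\beta$ and $R(1)=1$. Then $\chi_1^2+\chi_2^2=1$, $\chi_1^2-\chi_2^2=R'$, and

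$$
|\xi|\le R\le\max(|\xi|,1),\qquad 0\le R-\xi R'\le1-R'^2. \tag{14}
$$

For the second pair of inequalities, note that $R-\xi R'=\int_{|\xi|}^1\xi'R''(\xi')\,d\xi'$ when $|\xi|\le1$.

With $\xi=(z-ct)/\ell$, define

$$
S(t,c)=v\ell\int R(\xi)\rho+vct(2N_1-M)-4Mtc^2,\qquad S(t)=\max_{c\in\mathbb R}S(t,c). \tag{15}
$$

At a maximizing $c$, let $\Delta=\int\chi_1^2\rho-N_1$. The condition $\partial_cS=0$ gives $c=-v\Delta/(4M)$. In particular, $|c|\le v/4$.

Now compare $c$ with $c\pm L/t$ for $L\ge2\ell$. The second difference of $\ell R$ with step $L$ in $z$ is nonnegative everywhere. By Eq. (14) it is at least $L$ on $|z-ct|\le L/2$. Maximality therefore implies

$$
\int_{|z-ct|\le L/2}\rho\le\frac{8ML}{D}. \tag{16}
$$

Thus the cut avoids concentrations of mass. Let $\rho_{\rm w}$ be the restriction of $\rho$ to $|\xi|\le2$. Equation (16) with $L=4\ell$, together with Eq. (3), gives

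$$
\langle\rho_{\rm w},G\rho_{\rm w}\rangle\le CD^{-4/7}U^{1/3}. \tag{17}
$$

*Step 2: an energy in the co-moving frames.* The derivative $\partial_t^2S(t,c)$ is continuous, and the maximizers lie in a compact interval. So, on bounded time intervals, $S(t)$ is convex up to a quadratic function. Its right derivative $\dot S_+$ exists and equals $\partial_tS(t,c)$ for some maximizer $c=c(t)$. We use this maximizer from now on.

Introduce the co-moving kinetic energy

$$
\begin{aligned}
K&=\Theta-v\int R'J_z+\tfrac12v^2M\\
&=\tfrac12\big\|(\nabla-ivR'\mathbf e)\Psi\big\|_2^2+\tfrac12v^2\int(1-R'^2)\rho .
\end{aligned} \tag{18}
$$

The continuity equation and $c=-v\Delta/(4M)$ give

$$
F:=E+\tfrac12v^2M-\dot S_+=K+U+W-v\dot\ell\int(R-\xi R')\rho-\frac{v^2\Delta^2}{4M}. \tag{19}
$$

Momentum conservation controls $\Delta$, since

$$
p-2v\Delta=\int(J_z-vR'\rho),\qquad\text{so that}\qquad(p-2v\Delta)^2\le2MK. \tag{20}
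$$

The last term of Eq. (19) is therefore at most $K/4+C$ in magnitude. By Eqs. (14) and (18), the preceding term is at most $2(\dot\ell/v)K\le CD^{-3/7}K$ in magnitude. Also, $-W\le U/2+C$ by Eq. (3). For large $v$ we conclude that

$$
1+K+U\le2F+C. \tag{21}
$$

*Step 3: almost monotonicity.* At fixed $c$, the local conservation laws of mass and momentum give

$$
\begin{aligned}
\frac{\partial_t^2S}{v}={}&\int\frac{R''}{\ell}\Big(\big|[\partial_z-i(c+\dot\ell\xi)]\Psi\big|^2+\tfrac12\rho^2\Big)-\int\frac{R''''}{4\ell^3}\rho+\ddot\ell\int(R-\xi R')\rho\\
&-\frac1{8\pi}\iint\frac{[R'(\xi)-R'(\xi')](z-z')}{|\mathbf r-\mathbf r'|^3}\,\rho(\mathbf r)\rho(\mathbf r').
\end{aligned} \tag{22}
$$

The first integral is nonnegative, and the second is $O(\ell^{-3})$. Since $|\ddot\ell|\le v^2\ell/D^2$, the third is $O(K\ell/D^2)$ by Eqs. (14) and (18).

In the gravitational integral, pairs with $|z-z'|\ge\ell$ contribute $O(\ell^{-2})$. The other pairs contribute only if both points lie in $|\xi|\le2$. Their contribution is at most $C\ell^{-1}\langle\rho_{\rm w},G\rho_{\rm w}\rangle$. At the maximizer, Eq. (17) therefore yields

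$$
\partial_t^2S(t,c(t))\ge-CvD^{-8/7}(1+K+U).
$$

The function $t'\mapsto S(t')-S(t',c(t))$ is nonnegative and vanishes at $t'=t$. Hence $\ddot S(t)\ge\partial_t^2S(t,c(t))$ almost everywhere. The singular part of $\ddot S$ is nonnegative, by the convexity noted in Step 2. Using Eq. (21), we obtain

$$
F(t)\le F(t_0)+C\int_{t_0}^tv\,(vt')^{-8/7}\,[F(t')+C]\,dt'. \tag{23}
$$

The kernel is integrable up to infinity, with integral $7(vt_0)^{-1/7}=7v^{-1/8}$.

*Step 4: the value after the collision.* At $t_0$ we have $\tau\le2v^{-1/8}$. By Theorem 2, $\Psi=\psi_1+\psi_2+w$ with $\|w\|_v\le Cv^{-9/8}$. Thus $v\|w\|_2+\|\nabla w\|_2\le Cv^{-1/8}$.

Since $|c|\le v/4$, the layer $|\xi|\le1$ lies inside $|z|\le D/2$, while $\psi_j$ is centered at $z=\sigma_jD$. Hence $R'=\sigma_j$ on $\psi_j$, apart from tails smaller than any power of $1/v$.

The second line of Eq. (18) and $\nabla\varphi_j=O(1/v)$ now give $K=\sum_j\Theta(q_j(\tau))+O(v^{-1/8})$. The potential energy splits with the same accuracy. The last two terms of Eq. (19) are nonpositive, and each isolated cloud conserves its energy. Therefore $F(t_0)\le E_0+\eta+Cv^{-1/8}$.

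Grönwall's inequality applied to Eq. (23), followed by Eqs. (21) and (20), gives for all $t\ge t_0$

$$
F\le E_0+\eta+Cv^{-1/8},\qquad K+U+v|\Delta|+|c|\le C. \tag{24}
$$

*Step 5: the two halves.* Let $u_j=e^{-i\sigma_jvz}\chi_j\Psi\in\mathcal C$. Their masses are $N_1+\Delta$ and $M-N_1-\Delta$. Direct expansion gives

$$
\sum_j\Theta(u_j)=K+O(\ell^{-2}),\qquad \sum_jU(u_j)\le U,\qquad \sum_jW(u_j)=W+\langle\chi_1^2\rho,G\chi_2^2\rho\rangle .
$$

Splitting the pairs at $|z-z'|=\ell$ as in Step 3 bounds the last bracket by $CD^{-4/7}$. Put $Y=E(u_1)+E(u_2)-E_0$. Equations (19) and (24) imply

$$
Y\le\eta+\frac{v^2\Delta^2}{4M}+Cv^{-1/8}.
$$

On the other hand, $P(u_1)+P(u_2)=p-2v\Delta$. Equation (13), the Cauchy-Schwarz inequality and the Lipschitz continuity of $E_{\mathcal C}$ give

$$
Y\ge\frac{(p-2v\Delta)^2}{2M}-\frac Cv\ge\frac{v^2\Delta^2}{M}-\eta-\frac Cv .
$$

Combining the two bounds, we find for all $t\ge t_0$

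$$
Y\le2\eta+Cv^{-1/8},\qquad v^2\Delta^2\le3M\eta+Cv^{-1/8}. \tag{25}
$$

*Step 6: shape, position and charge.* Each difference $E(u_j)-E_{\mathcal C}(N_j)$ is at least $-C/v$. By Eq. (25), both are therefore arbitrarily small, uniformly in time, if $\delta$ is small and then $v$ is large.

Lemma 1 in case (a), and Theorem 1 in case (b), show that $u_j$ is then arbitrarily close in $H^1$ to a minimizer $Q_j^t(\mathbf r-z_j\mathbf e)$. Otherwise there would be a minimizing sequence with no convergent subsequence, even after translations.

The centered minimizers form a compact set. Hence a ball of fixed radius around $z_j\mathbf e$ contains at least half of the mass of $u_j$. Take $L=D\min(N_1,N_2)/(32M)$ in Eq. (16). The corresponding slab contains a mass of at most $\min(N_1,N_2)/4$, and $u_j$ vanishes for $\sigma_j\xi<-1$. Since $|c|\le C$, this forces $\sigma_jz_j\ge L/4$ for large $v$.

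In particular, multiplication by $\chi_j$ changes $Q_j^t(\mathbf r-z_j\mathbf e)$ by an arbitrarily small amount in $H^1$. Equation (12) now follows from $\Psi=\sum_je^{i\sigma_jvz}\chi_ju_j$.

In case (b), it remains to exclude a reversal of the circulation. Consider the mass of the azimuthal harmonic $e^{is_j\theta}$ in the half-space $\sigma_jz>0$. It is continuous in time, and at each time it is close either to $N_j$ or to zero. At $t_0$ it is close to $N_j$ by Theorem 2. It therefore stays close to $N_j$. ∎

For exact vortex solitons, $\eta=0$. Equation (25) then bounds their total excitation energy by $Cv^{-1/8}$ and the exchanged mass by $Cv^{-17/16}$, at all later times.

If $t_{\rm in}=0$, the theorem also applies to the time-reversed solution. This gives a complete collision, in which two vortex solitons arrive from infinity, overlap and recede to infinity.

## V. Gravitational wave radiation

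In the quadrupole approximation [1], $L_{\rm GW}=C_{\rm GW}\sum_{\alpha\beta}\dddot I_{\alpha\beta}^{\,2}$. Here $I_{\alpha\beta}=\int\rho\,[x_\alpha x_\beta]^{\rm tl}$, and "tl" denotes the traceless part.

Take stationary profiles in any geometry, and put $\mathbf d=\mathbf X_1-\mathbf X_2$. With $k_{\alpha\beta}(\mathbf r)=x_\alpha x_\beta/(4\pi r^3)$, define

$$
\begin{aligned}
\mathcal V(\mathbf d)&=\int\rho_1(\mathbf y)\,(2\rho_2+\Phi_2)(\mathbf y+\mathbf d)\,d\mathbf y,\\
T_{\alpha\beta}(\mathbf d)&=\int\rho_1(\mathbf y)\,(k_{\alpha\beta}*\rho_2)(\mathbf y+\mathbf d)\,d\mathbf y .
\end{aligned}
$$

**Theorem 4.** *For large $v$ and $0\le\tau\le1$,*

$$
\dddot I_{\alpha\beta}=-4v\,\mathcal M_{\alpha\beta}(\mathbf d)+O(1+v\tau),\qquad
\mathcal M_{\alpha\beta}=\big[e_\alpha\partial_\beta\mathcal V+e_\beta\partial_\alpha\mathcal V+\partial_zT_{\alpha\beta}\big]^{\rm tl}. \tag{26}
$$

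*In particular, while the distance travelled stays bounded, $L_{\rm GW}=16\,C_{\rm GW}v^2\sum_{\alpha\beta}\mathcal M_{\alpha\beta}^2+O(v)$.*

*Proof.* The tensor virial identity reads
$$\ddot I_{\alpha\beta}=\Big[2\,\mathrm{Re}\int\partial_\alpha\Psi^*\partial_\beta\Psi-\langle\rho,k_{\alpha\beta}*\rho\rangle\Big]^{\rm tl}.$$
Differentiating once more, with $V=\rho+\Phi$, gives

$$
\dddot I_{\alpha\beta}=-2\Big[\int\big(J_\alpha\partial_\beta V+J_\beta\partial_\alpha V+\mathbf J\cdot\nabla(k_{\alpha\beta}*\rho)\big)\Big]^{\rm tl}. \tag{27}
$$

This quartic expression is Lipschitz in the norm (10) on bounded sets, with constant $Cv^2$. By Theorem 2, replacing $\Psi$ by $\psi_1+\psi_2$ costs $O(1+v\tau)$. For this sum,

$$
\begin{aligned}
\rho&=|a_1|^2+|a_2|^2+2\,\mathrm{Re}\big(a_1a_2^*e^{2ivz}\big),\\
\mathbf J&=v\mathbf e\big(|a_1|^2-|a_2|^2\big)+\sum_j\mathrm{Im}(a_j^*\nabla a_j)+\mathrm{Im}\big[(a_2^*\nabla a_1-a_1\nabla a_2^*)e^{2ivz}\big].
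\end{aligned}
$$

Let $\mathbf h=\int|a_1|^2\nabla|a_2|^2$. In $\int J_\alpha\partial_\beta\rho$, the smooth parts give $2ve_\alpha h_\beta+O(1)$. The product of the two fringe terms gives $2ve_\beta h_\alpha+O(1)$. All other terms oscillate rapidly and are negligible.

The Fourier multipliers of $\nabla G$ and $\nabla k_{\alpha\beta}$ are $O(1/|\mathbf k|)$. The fringes therefore generate fields of size $O(1/v)$, and contribute $O(1)$ to the nonlocal terms. The self-forces of the smooth parts vanish because the kernels are odd. What remains is

$$
\int J_\alpha\partial_\beta\Phi=2ve_\alpha\int\rho_1\partial_\beta\Phi_2+O(1),\qquad
\int\mathbf J\cdot\nabla(k_{\alpha\beta}*\rho)=2v\,\partial_zT_{\alpha\beta}+O(1).
$$

Substitution in Eq. (27) proves Eq. (26). ∎

Three consequences follow.

1. At leading order, the only effect of interference is the factor $2$ in the contact term of $\mathcal V$. The relative phase of the solitons drops out.
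2. Orientation enters only through the densities. Reversing the circulation of either vortex leaves the leading luminosity unchanged.
3. If both densities are even under inversion, then $\mathcal M$ is odd in $\mathbf d$. In a head-on collision the leading luminosity is then symmetric in time and vanishes at complete overlap. At large separation, $\mathcal M\simeq\mathrm{sgn}(d_z)\,N_1N_2[e_\alpha e_\beta]^{\rm tl}/(4\pi d^2)$ is nonzero and decays. The leading luminosity therefore has at least two peaks, as seen numerically in Ref. [1].

## VI. Conclusions

We have proved that coaxial vortex solitons of self-gravitating BECs survive fast head-on collisions permanently. Each keeps its charge and stays close, in the energy norm, to a vortex soliton of its original mass. This holds for equal charges at all masses, and for opposite charges at large masses. It also holds for small perturbations of the incoming profiles that respect the symmetry of the collision. For every geometry we have obtained the wave function during the passage and the leading GW luminosity.

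These results have two limitations. The thresholds in velocity and mass are not explicit, so we do not certify the particular values $v=1.5$, $N=100$ used in Ref. [1]. Outside the symmetry classes of Theorem 3, we prove survival only for times of order $\ln v$. Some restriction of this kind is expected, because isolated vortex solitons can themselves be unstable [4-6]. The lifetime of a massive $s=1$ soliton after an asymmetric collision remains open.
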